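# Compression with Constant Decoding Locality and Triple-Logarithmic Update Locality

Claude

*Autonomous unpublished manuscript*

**Abstract**—Consider a memoryless file of length $n$ stored in compressed form, where any symbol must be recovered, or replaced by a fresh sample, by probing few stored bits in the worst case. The best known scheme near the entropy, due to Vatedka, Chandar and Tchamkerten, uses $O(\log\log n)$ probes for each task. They conjectured that this order is necessary even when the stored bits may depend on the update history. We disprove the conjecture by a layered coding scheme with constant decoding locality and update locality $O(\log\log\log n)$, at any rate above the entropy. Then we show that this order is optimal under their degree-balance assumption, which our scheme satisfies. Finally, we prove without that assumption that the two localities cannot both be constant at any nontrivial rate.

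## I. Introduction

Large files are often kept compressed, yet they are read and edited a few symbols at a time. Besides the rate, two costs then matter. The decoding locality $d$ is the number of stored bits probed to recover one symbol, and the update locality $u$ is the number read or written to replace one.

Locally decodable source coding was studied in [1]. Constant $d$ is compatible with every rate above the entropy [2], [3]: short blocks are encoded separately, and the few failed blocks are stored by the expander graph code of [4]. Yuan, Guo, Huang and Jin [5] developed this layered scheme for distributed computing and proved it optimal for sources with full support. Their converse exploits the fact that a reliable local decoder cannot err on a local configuration of non-negligible probability, so that vanishing error can be rounded to zero error. Updates are not treated in [5]. Codes with small update cost alone were given in [6].

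The two requirements were combined by Vatedka and Tchamkerten [7], who made both costs constant on average. In the worst case, Vatedka, Chandar and Tchamkerten [8] achieved $d,u=O(\log\log n)$. They also gave the bound $d+u=\Omega(\log\log n)$ under three assumptions.

- **(A1)** The file is encoded by the local updater and decoded by the local decoder.
- **(A2)** The stored bits depend on the current file only, and not on the update history.
- **(A3)** In the update graph and in the decoding graph, the largest degree of a stored bit is at most a constant times the average.

Their own scheme violates (A2), so the bound does not apply to it. They conjectured that the bound holds without (A3), and also that it holds without (A2). The second conjecture would make their scheme order optimal. We know of no later improvement of the scheme and of no converse without (A2).

Related data structures use other cost measures. The entropy-encoded arrays of [9] take constant time on words of $\Omega(\log n)$ bits. Fixed-size tiny pointers [10] have optimal length $\Theta(\log\log\log n)$. However, a query there reads the whole pointer, and the lower bound concerns memory allocation rather than arbitrary encodings.

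In this work, we first disprove the second conjecture by achieving $d=O(1)$ and $u=O(\log\log\log n)$. We keep the layered scheme of [2], [5] and make its expander layer dynamic. Each atypical block is sent to the less loaded of two pools [11]. As in [10], two choices allow pools of size $O(\log\log n)$. We then show that a pool can be updated at a cost logarithmic in its size while its decoding locality stays constant. The analysis borrows witness trees [12], [13], allocation on graphs [14], greedy online assignment [15] and global rebuilding [16].

Next, we prove a matching converse under (A3), by extending the counting argument of [8] to history-dependent schemes. We then drop (A3) as well and rule out constant locality. This proof follows the rounding principle of [5]. There, reverse hypercontractivity shows that configurations at separate encoders occur together. Here a recurrence argument takes its place, and shows that a bad local configuration occurs together with the required content of the heavily shared bits.

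Section II defines the problem. Section III presents the scheme, Section IV the two converses, and Section V the remaining question.

## II. Problem Formulation and Preliminaries

### A. Local Decoding and Local Update

Let $p$ be a distribution with full support on an alphabet $\mathcal X$ of size $q\ge2$. Write $H$ for its entropy and $p_*=\min_a p(a)$. Logarithms are binary, and $\log^*$ is the iterated logarithm. The initial file $X^n$ is i.i.d. with law $p$.

An $(n,R,d,u)$ *scheme* uses a memory of at most $nR$ one-bit *cells*. It consists of

- an arbitrary encoder, which maps $X^n$ to the initial memory content;
- for each position $i$, a decoder that reads at most $d$ cells and outputs a symbol;
- for each position $i$ and symbol $a$, an updater that makes at most $u$ probes, each of which reads or overwrites one cell.

These procedures are deterministic and may be adaptive. They keep no state outside the memory, and computation is free. The bounds $d$ and $u$ hold for every memory content.

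A *schedule* is a sequence of positions fixed in advance, with repetitions allowed. At each step, the symbol at the scheduled position is replaced by an independent sample from $p$, as in [8], and the corresponding updater is run. Define

$$
\mathrm{Err}(T)=\max_{\text{schedules of length}\le T}\ \mathbb P[\text{some decoder is wrong after the last step}].
$$

A sequence of schemes is *reliable* if $\mathrm{Err}(n)\to0$.

A *writer* of a cell is a position whose updater overwrites that cell for some symbol and some memory content. A sequence of schemes is *balanced* if the largest number of writers of a cell is at most a constant times the average. This is the update half of (A3).

### B. Expander Graph Code

We use the following static code from [4], [3], as stated in [5, Lemma 1].

**Lemma 1.** *For $\alpha\in(0,\frac14)$ there are $r_\alpha=O(\alpha\log\frac1\alpha)$ and $t_\alpha=O(\log\frac1\alpha)$ such that the following holds for all large $N$. Binary strings of length $N$ with at most $\alpha N$ ones can be stored in $\lfloor r_\alpha N\rfloor$ bits, and any bit of the string can be recovered exactly from $t_\alpha$ stored bits at fixed addresses.*

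We may assume that each stored bit serves at most $\lceil t_\alpha/\alpha\rceil$ indices. Indeed, making copies of the busier bits adds at most $\alpha N$ bits, which we absorb into $r_\alpha$.

## III. The Achievable Locality and the Layered Coding Scheme

**Theorem 1.** *For every $\epsilon>0$ and all large $n$, there is an $(n,H+\epsilon,d,u)$ scheme with*

$$
d=O(1),\qquad u=O(\log\log\log n),\qquad \mathrm{Err}(T)\le n(n+T)\,2^{-(\log n)^2}\quad\text{for all }T.
$$

*The constants depend only on $p$ and $\epsilon$. These schemes satisfy (A1), they are balanced, and each cell can be read by only $O(1)$ decoders.*

*Remark 1.* The schemes thus satisfy (A1) and both halves of (A3). Hence the bound $\Omega(\log\log n)$ of [8] is false without (A2).

We construct the pools in Section III-A, assemble the scheme in Section III-B and analyze it in Section III-C.

### A. A Dynamic Expander Graph Code

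A *pool* maintains a set of *present* keys from $\{1,\dots,M\}$, each with a $B$-bit record. The operation *put* makes a key present with a given record, *remove* makes it absent, and *get* returns the record of a present key.

**Lemma 2.** *For every $\beta>0$ there are $\eta\in(0,1)$ and $c>0$ such that the following holds for every fixed $B$ and all large $V$, with $M=V\lceil c\log V\rceil$. There is a pool of at most $(\beta B+7)M$ bits in which get takes $O(1)$ probes, and put and remove take $O(\log M)$ probes. It is correct on every sequence of operations in which at most $\eta M$ keys are present at a time.*

The proof needs the next lemma, which is proved in the Appendix. The *load* of a vertex is the number of edges assigned to it.

**Lemma 3.** *Let $\alpha\in(0,\frac14)$, $\theta=(\alpha/154)^4$, $V\ge4$ and $P=\lceil\frac{20}{\alpha}\log V\rceil$. There is a $P$-regular bipartite multigraph with $V$ vertices on each side and the following property. If at most $\theta PV$ distinct edges are assigned in any order, each to an endpoint of least current load, then no load exceeds $\alpha P$.*

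*Proof of Lemma 2.* Choose $\alpha$ with $4r_\alpha\le\beta$, and put $\eta=\theta/3$. Identify the $M=PV$ keys with the edges of the graph in Lemma 3.

*Layout.* There are two *generations*, one of which is active. In each generation, every vertex has a load counter and a *page*. The page is an array of $P$ records, one for each incident edge, stored by Lemma 1. Entries of edges not assigned to that vertex are zero.

Each key has six bits. One says whether it is present, and one names its *home*, the generation holding its current record. For each generation, two more bits say whether the key is assigned and to which endpoint. The pool also stores the active generation and a cursor in $\{1,\dots,M+2V\}$. Initially everything is blank.

*Operations.* A get reads the home bit and the corresponding endpoint bit, and decodes $B$ bits from that page. A remove clears the presence bit. A put works in the active generation. If the key is unassigned there, it is assigned to an endpoint of least load. The page is then read, changed and encoded again, and the key is marked present with the active generation as its home.

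Each put or remove requested by the user is followed by $\kappa=\lceil2/\eta\rceil$ maintenance steps, each of which advances the cursor.

- At cursor value $j\le M$, if key $j$ is present and its home is inactive, get its record and put it in the active generation. In either case, mark $j$ unassigned in the inactive generation.
- At cursor value $M+v$, reset the page and counter of vertex $v$ in the inactive generation.

After the last cursor value, the generations exchange roles and a new *phase* begins.

*Correctness.* Once the cursor has passed $M$, every present key has an active home. So the resets destroy no current record, and each phase starts with a blank active generation.

A phase has $M+2V\le2M$ maintenance steps, and so contains at most $\eta M+1$ user requests. A key assigned during the phase was either present at its start or put by one of these requests. Hence at most $2\eta M+1\le\theta M$ keys are assigned. By Lemma 3, each page has at most $\alpha P$ nonzero records, and Lemma 1 applies to it.

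*Costs.* The pages take at most $4r_\alpha BM$ bits, the keys take $6M$ bits, and the rest takes $o(M)$ bits. A get makes at most $2+Bt_\alpha$ probes. A put or remove accesses $O(\kappa)$ pages, counters and keys, besides the cursor. Each of these has $O(PB+\log M)=O(\log M)$ bits. ∎

### B. The Layered Coding Scheme

*1) Codebook Generation:* Assume $\epsilon\le1$. Let $\beta=\epsilon/(8\log q)$, take $\eta$ from Lemma 2, and put $\delta=2^{-8/\eta}$. Choose a constant $b\ge100/\epsilon$ and a set $\mathcal T\subseteq\mathcal X^b$ of typical words with

$$
|\mathcal T|\le2^{b(H+\epsilon/2)},\qquad \mathbb P[X^b\notin\mathcal T]\le\delta .
$$

Let $B=\lceil b\log q\rceil$. Choose $M=\Theta(\log\log n)$, of the form in Lemma 2, such that

$$
h:=\lfloor\eta M/6\rfloor\ge2\log\log n. \tag{1}
$$

For $M,g\ge3$ there is a simple $M$-regular graph with girth at least $g$ and $M^{O(g)}$ vertices [17]. For $g=2h+2$, this graph has $n^{o(1)}$ edges. Divide the file into blocks of length $b$, and identify the blocks with the edges of as many disjoint copies of the graph as fit. The remaining $n^{o(1)}$ symbols are stored uncompressed.

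Each vertex has a pool whose keys are its $M$ incident blocks, and a counter for its load, the number of present keys. Each block has a flag, a side bit and a field of $\lceil\log|\mathcal T|\rceil$ bits. A typical block is stored by its index in this field. An atypical block is flagged and stored in the pool of the endpoint named by its side bit.

*2) Encoding and Updating:* To update a symbol, first decode its block. If the block is flagged, remove it from its pool and decrement that counter. Then change the symbol. If the new block is typical, write its index and clear the flag. Otherwise put it in the pool of an endpoint of least load, increment that counter, and set the flag and side bit.

The encoder starts from the memory in which all pools are empty and every block equals a fixed typical word. It then runs the updaters of positions $1,\dots,n$ in order.

*3) Decoding:* Read the flag of the block. If it is clear, read the index. Otherwise read the side bit and get the block from that pool.

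### C. Analysis

*1) Code Length Analysis:* A pool and its counter take at most $(\beta B+8)M$ bits, and there are $2/M$ pools per block. So each block accounts for at most

$$
b(H+\epsilon/2)+3+2(\beta B+8)\le b(H+3\epsilon/4)+21
$$

bits. The rate is below $H+\epsilon$ for large $n$.

*2) Number of Probed Bits:* By Lemma 2, $d=O(1)$ and $u=O(\log M)=O(\log\log\log n)$.

Every cell has at most $bM$ writers. Every page cell has exactly this many, since any position in an incident block can trigger the maintenance step that resets the page. Pages fill a constant fraction of the memory, so the schemes are balanced. Decoders read only the bits of a block, the bits of a key, and page cells. By the observation after Lemma 1, each of these serves $O(1)$ decoders.

*3) Error Analysis:* Fix a schedule of length $T$. Number all updates, including those of the encoder, from $1$ to $n+T$. Let $\lambda_v(\tau)$ be the load of $v$ after update $\tau$ when pools have unlimited capacity. The actual scheme follows this process, and is correct, as long as no load exceeds $\eta M$.

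Suppose $\lambda_v(\tau)\ge\ell\ge3$. List the blocks stored at $v$ in the order of their latest updates up to time $\tau$. When the $j$-th of them was placed, the earlier $j-1$ were already at $v$. Its other endpoint therefore had load at least $j-1$. So each of the last three blocks $e=vv'$ satisfies

$$
\lambda_{v'}(\tau_e-1)\ge\ell-3, \tag{2}
$$

where $\tau_e\le\tau$ is the time of the latest update of $e$.

Put $\ell_0=\lfloor\eta M/2\rfloor$. If $\lambda_v(\tau)>\eta M$, then $\lambda_v(\tau)\ge\ell_0+3h$. Apply (2) recursively, always choosing two of the three edges that differ from the edge to the parent. This gives a complete binary tree of depth $h$, rooted at $v$, in which each leaf has load at least $\ell_0$ at an associated time. These times are determined by $\tau$, the edges of the tree and the schedule. There are at most $(M^2)^{2^h}$ possible trees.

Fix one tree. Since the girth is at least $2h+2$, its $2^h$ leaves are distinct and pairwise nonadjacent. Their sets of incident blocks are therefore disjoint, and the histories of different blocks are independent.

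At a fixed time, each block has law $p^b$ or still equals the initial typical word, except for at most one block that the encoder has partly written. For large $n$ we have $\ell_0-1\ge\eta M/4$. So the probability that a given leaf has $\ell_0$ atypical incident blocks at its time is at most

$$
2^M\delta^{\ell_0-1}\le2^{-M}.
$$

By independence and (1),

$$
\mathbb P[\lambda_v(\tau)>\eta M]\le\big(M^22^{-M}\big)^{2^h}\le2^{-2^h}\le2^{-(\log n)^2}.
$$

A union bound over $v$ and $\tau$ proves Theorem 1. ∎

## IV. The Converse

### A. The Converse Theorems

Throughout this section, fix $0<R<\log q$ and put $\gamma=1-R/\log q$. The encoder is arbitrary, and (A2) is not assumed.

**Theorem 2.** *Suppose that every cell of an $(n,R,d,u)$ scheme has at most $K\ge1$ writers. Let $\Delta=q2^uK$ and $w=1+dK\Delta^{2\Delta+1}$. Then*

$$
\mathrm{Err}(n)\ge1-\exp(-\gamma n\,p_*^w/w).
$$

**Corollary 1.** *For $H<R<\log q$, the optimal order of $d+u$ among reliable balanced schemes is $\Theta(\log\log\log n)$. Moreover, every such sequence of schemes with $d\le\sqrt{\log n}$ has $u\ge(\frac12-o(1))\log\log\log n$.*

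*Proof.* Theorem 1 gives the upper bound. For the lower bound we may assume $d\le\sqrt{\log n}$. A reliable scheme has $\Omega(n)$ cells by the source coding theorem, and each position can write at most $q2^u$ cells. Balance thus gives $K=O(2^u)$ and $\Delta=O(4^u)$.

By Theorem 2, reliability requires $w=\Omega(\log n)$. Hence $\Delta^{2\Delta+2}=\Omega(\sqrt{\log n})$, and $\log\Delta\ge(1-o(1))\log\log\log n$. ∎

In an unbalanced scheme, a few cells can be shared by very many updaters and can coordinate them. The next theorem shows that this still does not permit constant locality.

**Theorem 3.** *There is a constant $C=C(p,R)$ such that every $(n,R,d,u)$ scheme with $\mathrm{Err}(n)<\frac12$ satisfies*

$$
\max(d,u)\ge\log\log^*n-C.
$$

*Remark 2.* If (A2) is required exactly for every file, no reliable scheme of rate $R$ exists at all. Indeed, some two files $x,x'$ have the same codeword, say with $x_i\ne x_i'$. Overwriting all other positions in both with the same symbols keeps the codewords equal. Decoder $i$ then errs with probability at least $p_*$. So the first conjecture of [8] is vacuously true in this reading. Theorem 3 applies to any relaxed version of (A2).

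### B. Proof of Theorem 2

Draw an arc $i\to k$ if $k\ne i$ is a writer of a cell that an updater at $i$ may probe. Out-degrees are at most $\Delta$. Every subgraph of the underlying undirected graph thus has average degree at most $2\Delta$, and the graph has a proper coloring with $2\Delta+1$ colors. Consider the schedule that updates each position once, in increasing order of color. Condition on the initial memory, and let $Y^n$ be the new symbols.

The behavior of the updater at $i$ is determined by $Y_i$ and by the behavior of its out-neighbors of smaller color. By induction, an updater of color $r$ depends on a fixed set of at most $1+\Delta+\dots+\Delta^{r-1}\le\Delta^r$ symbols. So each final cell depends on a fixed set of at most $K\Delta^{2\Delta+1}$ symbols.

We reveal $Y^n$ in rounds. Suppose that fewer than $\gamma n$ symbols have been revealed. There are more than $2^{nR}$ completions, so two of them give the same final memory. Hence some decoder $i$ is wrong on some completion $y^n$.

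Let $S$ consist of $i$ and all positions that determine the cells read by this decoder on $y^n$. Then $|S|\le w$, and the decoder is wrong whenever $Y_S=y_S$. Reveal the remaining symbols of $S$. They agree with $y^n$ with conditional probability at least $p_*^w$.

At least $\gamma n/w$ such rounds can be performed. So the probability of no error is at most $(1-p_*^w)^{\gamma n/w}$. ∎

### C. Proof of Theorem 3

The idea is to hold the heavily shared cells fixed. What remains is a local encoder, which by counting fails on many short update sequences. We show that one of these sequences occurs in a real execution.

Let $t=\max(d,u)$ and $D=(q+1)2^t$. Let $\Gamma(i)$ be the set of cells that the decoder or some updater at $i$ may probe, so that $|\Gamma(i)|\le D$. The *degree* of a cell is the number of sets $\Gamma(i)$ containing it. For an integer $K\ge D$, define

$$
\Delta=DK,\quad W=(\Delta+1)^{2\Delta+4},\quad x_1=\frac{\gamma p_*2^{-D}}{100W^2},\quad x_{j+1}=x_j^8,\quad \Phi(K)=\lceil x_W^{-24}\rceil .
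$$

**Lemma 4.** *Suppose that $n\ge\Phi(K)$, and that at most $\gamma n/2$ of the sets $\Gamma(i)$ contain a cell with degree in $(K,\Phi(K)]$. Then $\mathrm{Err}(n)\ge\frac12$.*

To deduce the theorem, put $K_0=D$, $K_{j+1}=\Phi(K_j)$ and $J=\lceil2D/\gamma\rceil$. The intervals $(K_j,K_{j+1}]$ with $j<J$ are disjoint, and the degrees in any $\Gamma(i)$ meet at most $D$ of them. So some interval is met by at most $Dn/J\le\gamma n/2$ positions. By Lemma 4, $\mathrm{Err}(n)<\frac12$ forces $n<K_J$.

Since $K\ge D$, the number $\Phi(K)$ is bounded by a tower of exponentials of fixed height in $K$. Thus $\log^*\Phi(K)\le\log^*K+O(1)$, and

$$
\log^*n\le\log^*D+O(J)=O(2^t).
$$

The constants depend only on $p$ and $R$, so Theorem 3 follows.

*Proof of Lemma 4.* Call a cell *cold* if its degree is at most $K$, and *hot* if it exceeds $\Phi(K)$. There are at most $Dn/\Phi(K)$ hot cells. Let $I$ be the set of positions $i$ for which $\Gamma(i)$ contains only cold and hot cells. Then $|I|\ge(1-\gamma/2)n\ge n/2$. Only positions in $I$ will be updated.

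*Step 1: Short failing sequences.* Fix contents $c$ of the cold cells and $z$ of the hot cells. A *frozen* update or decoding is one performed after resetting the hot cells to $z$.

Join two positions of $I$ if their sets $\Gamma$ share a cold cell. This graph has maximum degree at most $\Delta$; color it properly with $\Delta+1$ colors. Starting from $c$, apply frozen updates to all of $I$ in increasing order of color, with symbols $y\in\mathcal X^I$.

The final cold content determines $y_i$ at each position $i$ whose frozen decoder is correct for every $y$. There can be at most $nR/\log q=(1-\gamma)n$ such positions. So at least $\gamma n/2$ positions $i\in I$ are decoded wrongly for some $y$.

For such a pair $i,y$, let $S$ be the smallest set that contains $i$ and its neighbors and is closed under taking neighbors of smaller color. It lies within distance $\Delta+1$ of $i$. If only the frozen updates in $S$ are executed, then by induction on the color each behaves as before. The cold cells of $\Gamma(i)$ end with the same content, so decoder $i$ is still wrong.

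Call this sequence of positions and symbols a *trap*, and call the ball of radius $\Delta+2$ around $i$ its *territory*. Positions of $I$ outside the territory cannot change a cold cell used by the trap.

A ball of radius $2\Delta+4$ has at most $W$ positions. A greedy choice therefore gives at least $\gamma n/(2W)$ traps with disjoint territories, each of size at most $W$. Keeping the most frequent length leaves a family $\mathcal A_0(c,z)$ of at least $x_1n$ traps with a common length $L\le W$. Fix one such family for each $(c,z)$.

*Step 2: Recurrence of the hot cells.* In the real scheme, let each step update an independent uniform position of $I$. Stop at an independent time $T$, uniform on $\{\lfloor n/2\rfloor+1,\dots,n\}$. Let $Z_\tau$ be the hot content after $\tau$ steps. The *view* of position $k$ is the restriction of the hot content to $\Gamma(k)$, and takes at most $2^D$ values.

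Put $s_j=\lceil x_j^4n\rceil$. Since $n\ge x_W^{-24}$, we have $s_1\le n/2$ and, for $j\le W$,

$$
x_j^6n\ge2,\qquad s_j\le2x_j^4n,\qquad s_{j+1}\le x_j^6n,\qquad s_{j+1}<x_{j+1}n. \tag{3}
$$

Call $k$ *$j$-stale* if its view at time $T$ occurred fewer than $2x_j^6n$ times during $T-s_j,\dots,T-1$.

Fix the trajectory $(Z_\tau)_{\tau\le n}$, and cut the range of $T$ into consecutive intervals of length $s_j$, the last possibly shorter. Within an interval, only the first $\lceil2x_j^6n\rceil\le3x_j^6n$ occurrences of each view can be stale. Hence

$$
\mathbb P[k\text{ is }j\text{-stale}]\le\frac{2}{s_j}\cdot2^D\cdot3x_j^6n\le6\cdot2^Dx_j^2.
$$

By Markov's inequality, the following fails with probability at most $12\cdot2^D\sum_jx_j\le\frac14$:

$$
\text{for every }j\le W,\text{ at most }x_jn/2\text{ positions are }j\text{-stale}. \tag{4}
$$

*Step 3: Concentration for all hot contents.* Condition on $T$ and on everything up to time $T-s_1$, and let $c$ be the cold content at that time. The later positions and symbols remain i.i.d. Let *window $j$* consist of steps $T-s_j+1,\dots,T-s_{j+1}$.

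Fix $z$ and let $\mathcal A_0=\mathcal A_0(c,z)$. For $j=1,\dots,L$, define the following in turn.

- A step of window $j$ is a *hit* if it performs the $j$-th update of a trap in $\mathcal A_{j-1}$, while the view of the updated position agrees with $z$.
- A step of window $j$ is a *collision* if it falls in a territory already visited in that window.
- $\mathcal A_j$ consists of the traps of $\mathcal A_{j-1}$ whose territory is visited exactly once in window $j$, by a hit.

Let $U_j$ and $Q_j$ count the hits and collisions. A territory visited $r\ge2$ times has at most $r\le2(r-1)$ hits and has $r-1$ collisions. So

$$
|\mathcal A_j|\ge U_j-2Q_j. \tag{5}
$$

Let $\bar U_j$ and $\bar Q_j$ be the sums, over window $j$, of the conditional probabilities of a hit and of a collision given the past. By Azuma's inequality, each of the bounds

$$
U_j\ge\bar U_j-x_j^8n,\qquad Q_j\le\bar Q_j+x_j^8n \tag{6}
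$$

fails with probability at most $\exp(-x_j^{16}n/2)$. There are at most $2^{Dn/\Phi(K)}\le\exp(x_W^{16}n/4)$ choices of $z$. Thus (6) holds for all $z$ and $j$ simultaneously, except with probability at most

$$
2W\exp(-x_W^{16}n/4)\le2W\exp(-25W^2)\le\tfrac14 .
$$

*Step 4: A trap is executed.* With probability at least $\frac12$, both (4) and (6) hold. On this event we may take $z=Z_T$, since (6) holds for every $z$. We claim that $|\mathcal A_j|\ge x_{j+1}n$ for $0\le j\le L$. The case $j=0$ is Step 1.

Suppose $|\mathcal A_{j-1}|\ge x_jn$. By (4), at least $x_jn/2$ of these traps have a $j$-th position that is not $j$-stale. By (3), the view of such a position agrees with $z$ before at least $2x_j^6n-s_{j+1}\ge x_j^6n$ steps of window $j$. Each of these steps hits that trap with conditional probability at least $p_*/n$. Also, at most $s_j$ territories are visited in the window. Therefore

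$$
\bar U_j\ge\frac{p_*}{2}x_j^7n,\qquad \bar Q_j\le s_j\cdot\frac{Ws_j}{|I|}\le8Wx_j^8n .
$$

Together with (5) and (6), this gives

$$
|\mathcal A_j|\ge\Big(\frac{p_*}{2x_j}-16W-3\Big)x_j^8n\ge x_{j+1}n,
$$

which proves the claim.

Only $s_{L+1}<x_{L+1}n$ steps follow window $L$, so some trap in $\mathcal A_L$ has a territory that is not visited again. After time $T-s_1$, the only steps in this territory are the updates of the trap, in order, each with the view given by $z$. Its cold cells therefore evolve exactly as in the frozen execution. Since $Z_T=z$, its decoder is wrong at time $T$.

The random schedule thus causes an error with probability at least $\frac12$. It is independent of the symbols, so some fixed schedule of length at most $n$ does the same. ∎

## V. Conclusion

We gave a scheme with constant decoding locality and update locality $O(\log\log\log n)$ at every rate above the entropy. This disproves the conjecture of [8] for history-dependent schemes, and the order is optimal among balanced schemes. We also showed that no reliable scheme of nontrivial rate has both localities constant.

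For unbalanced schemes we have not determined the exact order. The optimal value of $d+u$ lies between $\log\log^*n-O(1)$ and $O(\log\log\log n)$.

## Appendix: Proof of Lemma 3

Let $\rho(x)=2+11P\sqrt x$. We first find a graph in which every set of $s\le V$ vertices spans at most $s\rho(s/V)$ edges.

Take the union of $P$ independent uniform perfect matchings. Fix a set $S$ of size $s\ge1$, and put $x=s/V$ and $k=\lfloor s\rho(x)\rfloor+1$. Label each edge by its left endpoint and its matching. At most $sP$ labels have their left endpoint in $S$, and any $k$ of these all end in $S$ with probability at most $x^k$. So $S$ spans at least $k$ edges with probability at most

$$
\Big(\frac{esPx}{k}\Big)^k\le\Big(\frac{\sqrt x}{4}\Big)^{2s}=\Big(\frac{x}{16}\Big)^s .
$$

There are at most $(2e/x)^s$ sets of size $s$, and $\sum_{s\ge1}(e/8)^s<1$. Hence the required graph exists.

Now assign edges as in the lemma, and let $n_\ell$ be the number of vertices with final load at least $\ell$. If an edge raises a load above $\ell$, both its endpoints have load at least $\ell$. So if $n_\ell\le xV$ with $x\le1$, then for every $k\ge1$,

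$$
k\,n_{\ell+k}\le\sum_{i>\ell}n_i\le xV\rho(x).
$$

Taking $k=\lceil2\rho(x)\rceil\le5+22P\sqrt x$ gives $n_{\ell+k}\le xV/2$.

At $\ell=\lceil\sqrt\theta P\rceil$ we have $n_\ell\le\theta PV/\ell\le\sqrt\theta V$. After $\lfloor\log V\rfloor+1$ halvings, no vertex remains. The largest load is therefore at most

$$
\sqrt\theta P+1+5(\log V+1)+22P\theta^{1/4}\sum_{j\ge0}2^{-j/2}\le77\theta^{1/4}P+5\log V+6\le\alpha P .
$$

∎
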